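\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\TV}{TV}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\pa{\partial}
\def\la{\lambda}
\def\eps{\varepsilon}

\begin{document}

\title[$(\alpha,\beta)$-entropy solutions without traces]
{A short proof of well-posedness for scalar conservation laws with discontinuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of Mitrovi\'c's theorem on
existence and uniqueness of $(\alpha,\beta)$-entropy solutions to a scalar
conservation law with discontinuous flux. Uniqueness follows from a maximum
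principle for the primitives of the solutions, and existence from one inequality
for a monotone difference scheme. The proof uses no trace theorem, compensated
compactness, Young measures or kinetic formulation. The fluxes need only be
Lipschitz, and may be constant on any number of intervals.
\end{abstract}

\maketitle

This note is concerned with the Cauchy problem
\begin{equation}
\label{cl}
\begin{cases}
\pa_t u+\pa_x F(x,u)=0, & (t,x)\in (0,\infty)\times\R,\\
u|_{t=0}=u_0, & x\in\R,
\end{cases}
\end{equation}
with $F(x,u)=H(x)f(u)+H(-x)g(u)$ and $H$ the Heaviside function. The datum $u_0$
is measurable with values in $[a,b]$. The functions $f,g$ are Lipschitz on
$[a,b]$, vanish at $a$ and $b$, and are extended by zero to $\R$. We fix a bound
$K>0$ for $|f|,|g|$ and a Lipschitz constant $L>0$ for $f,g$. A weak solution is
a bounded measurable function $u$ such that
$$
\iint\big(u\psi_t+F(x,u)\psi_x\big)\,dx\,dt+\int u_0\,\psi(0,x)\,dx=0
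\quad\text{for all }\psi\in C_c^\infty([0,\infty)\times\R).
$$

Weak solutions are not unique, and different models, for instance of traffic or
of flow in porous media, call for different selection rules at $x=0$.
Mitrovi\'c \cite{Mit} obtained a family of such rules by changing the unknown
separately on the two half-lines and then imposing the entropy inequality of
Karlsen, Risebro and Towers \cite{KRT}. To state them, let $\alpha$ and $\beta$
be increasing homeomorphisms of two compact intervals onto $[a,b]$, extended to
$\R$ with slope one. Put
$$
f_\alpha=f\circ\alpha,\qquad g_\beta=g\circ\beta,\qquad
k_\xi(x)=H(x)\alpha(\xi)+H(-x)\beta(\xi).
$$

\begin{definition}\cite{Mit}
\label{def}
A weak solution $u$ of \eqref{cl} with values in $[a,b]$ is an
\emph{$(\alpha,\beta)$-entropy solution} if, for all $\xi\in\R$ and
$0\le\psi\in C_c^\infty((0,\infty)\times\R)$,
\begin{multline}
\label{ent}
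\iint\Big(|u-k_\xi|\,\psi_t+\sgn(u-k_\xi)\big(F(x,u)-F(x,k_\xi)\big)\psi_x\Big)dx\,dt\\
+|f_\alpha(\xi)-g_\beta(\xi)|\int\psi(t,0)\,dt\ge0 .
\end{multline}
\end{definition}

In \cite{Mit} this inequality is written for
$v=H(x)\alpha^{-1}(u)+H(-x)\beta^{-1}(u)$. The two forms agree because
$\sgn(v-\xi)=\sgn(u-k_\xi)$. The extension of $f,g$ by zero is discussed in
Remark \ref{rem-ext}. The only structural hypothesis is the following one, which
comes from \cite{KRT}.

\medskip
{\bf Crossing condition:} for all $\xi,\xi'\in\R$,
$$
f_\alpha(\xi)-g_\beta(\xi)<0<f_\alpha(\xi')-g_\beta(\xi')
\quad\Longrightarrow\quad \xi<\xi'.
$$

\begin{theorem}\cite[Theorem 2.4]{Mit}
\label{source}
Under the crossing condition, problem \eqref{cl} has exactly one
$(\alpha,\beta)$-entropy solution.
\end{theorem}

It is also assumed in \cite{Mit} that $f,g$ are $C^1$ with finitely many
intervals of constancy, and that $\alpha^{-1},\beta^{-1}$ are smooth. We shall not
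need these assumptions.

The original proof constructs a solution by means of Panov's precompactness
theorem \cite{Pan10}, which rests on $H$-measures, and DiPerna's measure-valued
solutions \cite{DiP}. Uniqueness comes from Kruzhkov's doubling of variables,
Panov's strong trace theorem \cite{Pan07}, and the case analysis of the traces in
\cite{KRT}. The theory of germs of Andreianov, Karlsen and Risebro \cite{AKR}
organizes the last step and covers many more interface conditions; see also
\cite{AC,AM,KT}. It still depends on the trace theorem, and the recent
multidimensional theory \cite{Mit26} uses both of Panov's theorems. Strong traces
were avoided by Audusse and Perthame \cite{AP}, with adapted entropies for
monotone or unimodal fluxes, and by Bachmann and Vovelle \cite{BV}, with a kinetic
formulation of the untransformed problem.

We compare primitives instead of solutions. A weak solution has a Lipschitz
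\emph{potential} $U$, with $U_x=u$ and $U_t=-F(x,u)$, and a continuous function
raises no question of traces. We insert a truncation of $U-\varphi$ as the test
function in \eqref{ent}. This shows in a few lines that $U$ satisfies viscosity
inequalities of Ishii's type \cite{Ish} for the equation $U_t+F(x,U_x)=0$,
also at the interface. The doubling argument of Crandall and Lions \cite{CL}
generally fails for discontinuous Hamiltonians, since the two points may lie on
opposite sides of the jump (see \cite[Section 4]{BBC}). Here the crossing
condition gives the resulting error the favourable sign.

Several ingredients are borrowed. For convex fluxes independent of $x$,
uniqueness was proved through the potential by Panov \cite{Pan94} and by De
Lellis, Otto and Westdickenberg \cite{DOW}. Testing on the level sets of
$U-\varphi$ is an idea from \cite{DOW} (see also \cite{ALR}), and the cancellation
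in \eqref{bulk} below is familiar from Tartar's compensated compactness argument.
Comparison principles for discontinuous Hamiltonians are proved in
\cite{CR,IM,LS}, in the first two papers with penalizations adapted to the
interface. The correspondence with discontinuous-flux conservation laws is
established in \cite{CFGM,FIM} for fluxes without flat parts, taking strong traces
and the uniqueness theorem of \cite{AKR} as input. What we add is the direct
treatment of the interface term in \eqref{ent}, and an explicit penalization for
which the crossing condition closes the comparison argument.

The existence proof is a short arrangement of known ideas: the Engquist--Osher
scheme \cite{EO} with an additional unknown at the interface (compare
\cite{AC,KT}), the cell inequality of Crandall and Majda \cite{CM}, and the local
variation bound of B\"urger, Garc\'ia, Karlsen and Towers \cite{BGKT}. No result
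from the papers cited is used in the proofs. We need only the calculus of
Lipschitz functions and the compactness of bounded subsets of $BV$ in
$L^1_{loc}$.

Section 1 contains the proof of uniqueness. In Section 2 we construct the
solution and obtain Theorem \ref{source}, together with $L^1$-stability and
preservation of order.

\section{Entropy conditions and potentials}

If $u$ is a weak solution, the bounded field $(-F(x,u),u)$ is curl-free in the
half-plane $t>0$. Hence there is a Lipschitz function $U$ on
$[0,\infty)\times\R$ with
$$
U_t=-F(x,u),\qquad U_x=u,\qquad U(0,x)=\int_0^x u_0(\zeta)\,d\zeta .
$$
The last equality follows from the weak formulation once we set $U(0,0)=0$. The
aim of this section is the following result.

\begin{theorem}
\label{uniq}
Assume the crossing condition. Let $u,v$ be $(\alpha,\beta)$-entropy solutions
with potentials $U,V$. If $U\le V$ at $t=0$, then $U\le V$ everywhere. In
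particular, \eqref{cl} has at most one $(\alpha,\beta)$-entropy solution.
\end{theorem}

We begin with a normalization. Composing $\alpha$ and $\beta$ on the right with
the same increasing homeomorphism of $\R$ changes neither the family of
inequalities \eqref{ent} nor the crossing condition. Using the inverse of
$(\alpha+\beta)/2$, we may assume in both sections that
\begin{equation}
\label{norm}
\alpha(\xi)+\beta(\xi)=2\xi\qquad(\xi\in\R).
\end{equation}
Since $\alpha$ and $\beta$ increase, both are then $2$-Lipschitz.

Denote by $\underline F_\xi(x)$ and $\overline F_\xi(x)$ the smaller and the
larger of the one-sided limits at $x$ of the step function
$$
F_\xi(x)=F(x,k_\xi(x))=H(x)f_\alpha(\xi)+H(-x)g_\beta(\xi).
$$
The function $f_\alpha-g_\beta$ is continuous and has compact support. Under the
crossing condition it has a zero $c$ such that it is nonpositive to the left of
$c$ and nonnegative to the right. Indeed, take $c=\sup\{f_\alpha<g_\beta\}$, or
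any point to the left of the support if this set is empty. Thus $F_\xi$ is
nondecreasing for $\xi>c$, nonincreasing for $\xi<c$, and constant for $\xi=c$.
With $\sgn 0=0$, this gives
\begin{equation}
\label{cross}
\underline F_\xi(x)\ge\overline F_\xi(y)
\qquad\text{whenever}\quad \sgn(\xi-c)=\sgn(x-y).
\end{equation}

The entropy inequality enters only through the next lemma.

\begin{lemma}
\label{touch}
Let $U$ be the potential of an $(\alpha,\beta)$-entropy solution $u$. Let
$\tau,\xi\in\R$, and let $\eta,\eps>0$ satisfy $4KL\eps<\eta^2$. Suppose that
$\varphi$ is Lipschitz near $X_0=(t_0,x_0)$, where $t_0>0$, and that
$|\varphi_x-k_\xi|\le\eps$ a.e.\ near $X_0$.
\begin{itemize}
\item[(i)] If $U-\varphi$ has a local maximum at $X_0$ and $\varphi_t\ge\tau+\eta$
a.e.\ near $X_0$, then $\tau+\underline F_\xi(x_0)<0$.
\item[(ii)] If $U-\varphi$ has a local minimum at $X_0$ and $\varphi_t\le\tau-\eta$
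a.e.\ near $X_0$, then $\tau+\overline F_\xi(x_0)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) put $\sigma=1$ and $d(x)=F_\xi(x)-\underline F_\xi(x_0)$. In case (ii)
put $\sigma=-1$ and $d(x)=\overline F_\xi(x_0)-F_\xi(x)$. We may assume that the
extremum is strict: add $\sigma|(t,x)-X_0|^2$ to $\varphi$, decrease $\eta$ and
increase $\eps$ slightly, and shrink the neighbourhood.

Take a small closed disc $B\subset\{t>0\}$ centred at $X_0$ on which the
hypotheses hold, and which does not meet $\{x=0\}$ if $x_0\ne0$. If $x_0\neq0$,
then $d=0$ on $B$. If $x_0=0$, then $d=0$ on one side of the interface and
$d=|f_\alpha(\xi)-g_\beta(\xi)|\le2K$ on the other.

Choose $\ell$ strictly between the maximum of $\sigma(U-\varphi)$ on $\pa B$ and
its value at $X_0$. Set
$$
\psi=\big(\sigma(U-\varphi)-\ell\big)^+\ \text{ in }B,\qquad
\psi=0\ \text{ outside }B,\qquad \Omega=\{\psi>0\}.
$$
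The set $\Omega$ is open and nonempty, and $\nabla\psi=0$ a.e.\ outside it. Since
$\psi$ is Lipschitz with compact support, mollification shows that it may be used
in \eqref{ent}.

Write $p=u-k_\xi$ and $G=F(x,u)-F_\xi(x)$, so that $|G|\le2K$ and $|G|\le L|p|$.
Suppose that the conclusion fails. Since $U_t=-G-F_\xi$ and $U_x=p+k_\xi$, we
then have in both cases
\begin{equation}
\label{grad}
\psi_t\le-\sigma G-d-\eta,\qquad |\psi_x-\sigma p|\le\eps
\qquad\text{a.e.\ in }\Omega .
\end{equation}
In the first integrand of \eqref{ent}, the terms $-\sigma|p|G$ and $\sigma|p|G$
cancel, leaving
\begin{equation}
\label{bulk}
|p|\,\psi_t+\sgn(p)\,G\,\psi_x\le-(d+\eta)|p|+2K\eps\qquad\text{a.e.\ in }\Omega.
\end{equation}
The interface term vanishes if $x_0\ne0$. If $x_0=0$, we bound $\psi(t,0)$ by the
integral of $|\psi_x|$ over the half-line on which
$d=|f_\alpha(\xi)-g_\beta(\xi)|$. In either case
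\begin{equation}
\label{interface}
|f_\alpha(\xi)-g_\beta(\xi)|\int\psi(t,0)\,dt
\le\iint_\Omega d\,|\psi_x|\le\iint_\Omega\big(d\,|p|+2K\eps\big).
\end{equation}
When \eqref{bulk} and \eqref{interface} are inserted in \eqref{ent}, the terms
containing $d$ cancel too, and
$$
\eta\iint_\Omega|p|\le4K\eps\,|\Omega| .
$$
On the other hand $\iint_\Omega\psi_t=0$, so the first inequality in \eqref{grad}
gives
$$
\eta\,|\Omega|\le\iint_\Omega|G|\le L\iint_\Omega|p| .
$$
Hence $\eta^2\le4KL\eps$, a contradiction.
\end{proof}

For $\alpha=\beta=\mathrm{id}$ one could now double the variables with the
penalization $c(x-y)+(x-y)^2/\delta$, whose slope $\xi$ satisfies the sign
condition in \eqref{cross}. In general we need slopes close to $k_\xi(x)$ and
$k_\xi(y)$ for a common $\xi$. We obtain them by letting $\xi$ vary
logarithmically with $x-y$.

\begin{proof}[Proof of Theorem \ref{uniq}]
Suppose that $U>V$ at some point $(t_*,x_*)$. Fix $\eta>0$, and then $\eps>0$, so
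small that
$$
\theta:=(U-V)(t_*,x_*)-2\eta e^{t_*}-\eps|x_*|>0,\qquad 16KL\eps<\eta^2 .
$$
For $\delta>0$ put $\kappa(r)=c+\eps\arsinh(r/\delta)$. Then
$\sgn(\kappa(r)-c)=\sgn r$ and $|r\kappa'(r)|\le\eps$. With $\kappa=\kappa(x-y)$
and $x^\pm=\max\{\pm x,0\}$, define
$$
\Phi(x,y)=\int_y^x k_{\kappa}(\zeta)\,d\zeta
=\alpha(\kappa)(x^+-y^+)-\beta(\kappa)(x^--y^-).
$$
This function is locally Lipschitz and vanishes for $x=y$. Since $\alpha,\beta$
are $2$-Lipschitz and $|x^+-y^+|+|x^--y^-|=|x-y|$, the product rule gives
\begin{equation}
\label{slopes}
|\Phi_x-k_{\kappa(x-y)}(x)|\le2\eps,\qquad |\Phi_y+k_{\kappa(x-y)}(y)|\le2\eps .
\end{equation}
The first bound holds for every $y$ and a.e.\ $x$, the second for every $x$ and
a.e.\ $y$. Moreover, with $C$ independent of $\delta$,
\begin{equation}
\label{coercive}
V(s,x)-V(s,y)-\Phi(x,y)=\int_y^x\big(V_x(s,\zeta)-k_\kappa(\zeta)\big)d\zeta
\le C\delta-|x-y| .
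\end{equation}
Indeed, $a\le V_x\le b$, and there is $\rho>0$, independent of $\delta$, such that
$k_\kappa\ge b+1$ if $x-y\ge\rho\delta$ and $k_\kappa\le a-1$ if
$x-y\le-\rho\delta$. In these two cases the integral is at most $-|x-y|$. For
$|x-y|\le\rho\delta$ the integrand is bounded independently of $\delta$.

For $t,s\ge0$ and $x,y\in\R$ consider
$$
\Psi(t,x,s,y)=U(t,x)-V(s,y)-\Phi(x,y)-\frac{(t-s)^2}{\delta}-\eta(e^t+e^s)-\eps|x| .
$$
The initial inequality gives $U(t,x)-V(s,x)\le K(t+s)$. By \eqref{coercive},
$$
\Psi\le K(t+s)-\frac{(t-s)^2}{\delta}+C\delta-\eta(e^t+e^s)-|x-y|-\eps|x| .
$$
Thus $\Psi$ tends to $-\infty$ at infinity and attains its maximum at some point
$(t_0,x_0,s_0,y_0)$. The maximum is at least $\Psi(t_*,x_*,t_*,x_*)=\theta$. If
$t=0$ or $s=0$, the same bound gives $\Psi\le(K^2+C)\delta$. We fix
$\delta<\theta/(K^2+C)$, so that $t_0,s_0>0$.

Put $\xi=\kappa(x_0-y_0)$, $\tau=2(t_0-s_0)/\delta$, and
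\begin{align*}
\varphi(t,x)&=\Phi(x,y_0)+(t-s_0)^2/\delta+\eta e^t+\eps|x|,\\
\tilde\varphi(s,y)&=-\Phi(x_0,y)-(t_0-s)^2/\delta-\eta e^s .
\end{align*}
Then $U-\varphi$ has a maximum at $(t_0,x_0)$ and $V-\tilde\varphi$ has a minimum
at $(s_0,y_0)$. Near these points $\varphi_t\ge\tau+\eta$ and
$\tilde\varphi_s\le\tau-\eta$, because $e^{t_0},e^{s_0}>1$. By \eqref{slopes} and
the continuity of $\alpha\circ\kappa$ and $\beta\circ\kappa$, we also have
$|\varphi_x-k_\xi(x)|\le4\eps$ and $|\tilde\varphi_y-k_\xi(y)|\le4\eps$ a.e.\ near
them. Lemma \ref{touch}, with $4\eps$ in place of $\eps$, yields
$$
\underline F_\xi(x_0)<-\tau<\overline F_\xi(y_0).
$$
Since $\sgn(\xi-c)=\sgn(x_0-y_0)$, this contradicts \eqref{cross}. Hence $U\le V$.
If $u$ and $v$ have the same initial datum, then $U=V$ by symmetry, and so $u=v$
a.e.
\end{proof}

\section{Existence and stability}

We keep the normalization \eqref{norm}. Write $f=f_+-f_-$ with
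$f_\pm(u)=\int_a^u(f')^\pm$, and likewise $g=g_+-g_-$. These four functions are
nondecreasing and $L$-Lipschitz. They vanish on $(-\infty,a]$ and are constant on
$[b,\infty)$. Let $\la=1/(2L)$ and
$$
(P_j,N_j)=
\begin{cases}
(\la f_+,\ \la f_-), & j>0,\\
(\la f_+\circ\alpha,\ \la g_-\circ\beta), & j=0,\\
(\la g_+,\ \la g_-), & j<0 .
\end{cases}
$$
In one step of the scheme, cell $j$ sends the amount $P_j$ to the right and $N_j$
to the left. That is, for a sequence $w=(w_j)_{j\in\Z}$ we set
\begin{equation}
\label{scheme}
\begin{split}
(Sw)_j&=w_j-J_{j+1/2}(w)+J_{j-1/2}(w),\\
J_{j+1/2}(w)&=P_j(w_j)-N_{j+1}(w_{j+1}).
\end{split}
\end{equation}
Equivalently,
$$
(Sw)_j=(\mathrm{id}-P_j-N_j)(w_j)+P_{j-1}(w_{j-1})+N_{j+1}(w_{j+1}).
$$
All three functions on the right are nondecreasing; for
$\mathrm{id}-P_0-N_0$ this follows from \eqref{norm}. Hence $S$ preserves order.
For two sequences $w,z$, this monotonicity and the triangle inequality give
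\begin{equation}
\label{cell}
|(Sw)_j-(Sz)_j|\le|w_j-z_j|-Q_{j+1/2}+Q_{j-1/2},
\end{equation}
where
$$
Q_{j+1/2}=|P_j(w_j)-P_j(z_j)|-|N_{j+1}(w_{j+1})-N_{j+1}(z_{j+1})| .
$$
Since $-|w_{j+1}-z_{j+1}|\le Q_{j+1/2}\le|w_j-z_j|$, summation of \eqref{cell}
gives
\begin{equation}
\label{contr}
\sum_{|j|\le M}|(Sw)_j-(Sz)_j|\le\sum_{|j|\le M+1}|w_j-z_j| .
\end{equation}

Call $u_0:\R\to[a,b]$ \emph{regular} if $u_0-a\in C_c^\infty(\R)$. For such a
datum and a mesh size $h>0$, put $w^0_j=u_0(jh)$ and $w^n=S^nw^0$. For each $n$ we
have $w_j^n=a$ when $|j|$ is large.

\begin{lemma}
\label{bounds}
Let $u_0$ be regular. Then $a\le w_j^n\le b$ for $j\neq0$, and there is a constant
$C$, independent of $h$, $n$ and the integer $M\ge1$, such that $|w^n_0|\le C$ and
\begin{gather}
\label{time}
\sum_j|w_j^{n+1}-w_j^n|\le C,\\
\label{space}
\sum_{j>M}|w^n_{j+1}-w^n_j|+\sum_{j<-M}|w^n_{j-1}-w^n_j|\le C\Big(1+\frac nM\Big).
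\end{gather}
\end{lemma}

\begin{proof}
Choose $\xi_-\le a$ with $\alpha(\xi_-),\beta(\xi_-)\le a$, and $\xi_+\ge b$ with
$\alpha(\xi_+),\beta(\xi_+)\ge b$. Consider the sequences
$(\dots,a,a,\xi_-,a,a,\dots)$ and $(\dots,b,b,\xi_+,b,b,\dots)$, with $\xi_\pm$ in
position $0$. All their fluxes $J_{j+1/2}$ are zero, because $f$ and $g$ vanish at
$a$ and $b$. So they are fixed by $S$. They enclose $w^0$, and therefore every
$w^n$.

By \eqref{contr} with $M\to\infty$, the sum in \eqref{time} does not increase with
$n$. For $n=0$, the terms with $|j|\ge2$ add up to at most $2\TV(u_0)$, and the
other three are bounded. This proves \eqref{time}.

For \eqref{space}, let $m\ge2$ and $T^n_m=\sum_{j\ge m}|w^n_{j+1}-w^n_j|$. Take
$w=w^n$ and $z_j=w_{j+1}$ in \eqref{cell}. We have $(Sz)_j=(Sw)_{j+1}$ for
$j\ge2$, and $J_{m-1/2}(z)=J_{m+1/2}(w)$. The reverse triangle inequality gives
$$
Q_{m-1/2}\le|J_{m-1/2}(w)-J_{m-1/2}(z)|=|w_m^{n+1}-w_m^n| .
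$$
Summing \eqref{cell} over $j\ge m$, we find
$T_m^{n+1}\le T_m^n+|w_m^{n+1}-w_m^n|$. Hence
$$
T^n_{M+1}\le T^n_m\le\TV(u_0)+\sum_{i<n}|w_m^{i+1}-w_m^i|
\qquad(2\le m\le M+1).
$$
Averaging over these $M$ values of $m$ and using \eqref{time}, we obtain
$T^n_{M+1}\le\TV(u_0)+Cn/M$. The sum over $j<-M$ is treated in the same way, with
$z_j=w_{j-1}$.
\end{proof}

Let $u_h$ be the function equal to $w_j^n$ on
$[n\la h,(n+1)\la h)\times[(j-\frac12)h,(j+\frac12)h)$.

\begin{lemma}
\label{limit}
Let $u_0$ be regular. Every sequence $h\to0$ has a subsequence along which $u_h$
converges in $L^1_{loc}([0,\infty)\times\R)$ to an $(\alpha,\beta)$-entropy
solution of \eqref{cl}.
\end{lemma}

\begin{proof}
Fix $T>0$ and $0<r<1$. If $n\la h\le T$ and $M=\lfloor r/(2h)\rfloor$, then $n/M$
stays bounded as $h\to0$. By \eqref{time} and \eqref{space}, the functions $u_h$
are bounded in $BV((0,T)\times\{r<|x|<1/r\})$. They are also uniformly bounded. A
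diagonal subsequence therefore converges in $L^1_{loc}([0,\infty)\times\R)$ to a
function $u$, and $a\le u\le b$.

Fix $\xi$. Let $z_j=k_\xi(jh)$ for $j\ne0$, and $z_0=\xi$. Then $J_{j+1/2}(z)$
equals $\la f_\alpha(\xi)$ for $j\ge0$ and $\la g_\beta(\xi)$ for $j<0$. So
$(Sz)_j=z_j$ for $j\ne0$, while
$|(Sz)_0-z_0|=\la|f_\alpha(\xi)-g_\beta(\xi)|$. By \eqref{cell},
$$
|w_j^{n+1}-z_j|-|w_j^n-z_j|+Q^n_{j+1/2}-Q^n_{j-1/2}
\le\la|f_\alpha(\xi)-g_\beta(\xi)|\,\mathbf 1_{\{j=0\}},
$$
where $Q^n$ is formed from $w^n$ and $z$. Let
$0\le\psi\in C_c^\infty([0,\infty)\times\R)$ and $\psi_j^n=\psi(n\la h,jh)$.
Multiplying by $h\psi_j^n$ and summing by parts, we get
\begin{multline*}
\la h^2\sum_{n,j}\Big(|w_j^{n+1}-z_j|\,\frac{\psi_j^{n+1}-\psi_j^n}{\la h}
+\frac{Q^n_{j+1/2}}{\la}\,\frac{\psi_{j+1}^n-\psi_j^n}{h}\Big)\\
+h\sum_j|w_j^0-z_j|\,\psi_j^0
+|f_\alpha(\xi)-g_\beta(\xi)|\,\la h\sum_n\psi_0^n\ge0 .
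\end{multline*}
The cells $|j|\le1$ contribute $O(h)$ to the first sum. The translates of $u_h$ by
one cell also converge to $u$. Hence, on $x>0$, the step function with values
$Q^n_{j+1/2}/\la$ converges in $L^1_{loc}$ to
$$
|f_+(u)-f_+(k_\xi)|-|f_-(u)-f_-(k_\xi)|=\sgn(u-k_\xi)\big(f(u)-f(k_\xi)\big).
$$
The same holds with $g$ on $x<0$. In the limit we obtain \eqref{ent}, even for
test functions that do not vanish at $t=0$, with the usual additional term
$\int|u_0-k_\xi|\,\psi(0,x)\,dx$. Finally, $J_{j+1/2}(w^n)/\la$ converges to
$F(x,u)$ in the same sense, and the same summation by parts in \eqref{scheme}
shows that $u$ is a weak solution.
\end{proof}

We arrive at the main result, which contains Theorem \ref{source}.

\begin{theorem}
\label{main}
Assume the crossing condition. For every measurable $u_0:\R\to[a,b]$, problem
\eqref{cl} has exactly one $(\alpha,\beta)$-entropy solution. The solutions $u,v$
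with data $u_0,v_0$ satisfy, for all $R,T>0$,
\begin{equation}
\label{stab}
\int_0^T\!\!\int_{-R}^R|u-v|\,dx\,dt\le T\int_{-R-2LT}^{R+2LT}|u_0-v_0|\,dx .
\end{equation}
\end{theorem}

\begin{proof}
Uniqueness is Theorem \ref{uniq}. For regular data, existence is Lemma
\ref{limit}. For two such data, \eqref{stab} follows by iterating \eqref{contr}
and passing to the limit along a common subsequence, since $1/\la=2L$.

For general $u_0$, take nonnegative mollifiers $\omega_i$ and put
\begin{equation}
\label{approx}
u_{0,i}=a+\omega_i*\big((u_0-a)\mathbf 1_{[-i,i]}\big).
\end{equation}
These data are regular and converge to $u_0$ in $L^1_{loc}$. By \eqref{stab}, the
corresponding solutions form a Cauchy sequence in
$L^1_{loc}([0,\infty)\times\R)$. The integrands in the weak formulation, in
\eqref{ent} and in \eqref{stab} are Lipschitz functions of the solutions and the
data, so all three relations pass to the limit.
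\end{proof}

The comparison principle \cite[Corollary 1]{Mit} follows from the construction.

\begin{corollary}
In Theorem \ref{main}, if $u_0\le v_0$ a.e., then $u\le v$ a.e.
\end{corollary}

\begin{proof}
The approximation \eqref{approx}, the sampling at grid points and the map $S$ all
preserve order.
\end{proof}

We also recover the two other well-posedness statements of \cite{Mit}, Theorems
2.5 and 1.3 there.

\begin{theorem}
Let $\alpha(\xi)=\xi+k_R$ and $\beta(\xi)=\xi+k_L$. If the crossing condition
holds, then \eqref{cl} has exactly one $(\alpha,\beta)$-entropy solution, and
\eqref{stab} holds. This is the case whenever $f,g\ge0$ and $k_L-k_R\ge b-a$.
\end{theorem}

\begin{proof}
The first claim is a special case of Theorem \ref{main}. For the second,
$f_\alpha$ vanishes to the left of $a-k_R$, and $g_\beta$ vanishes to the right of
$b-k_L\le a-k_R$. So $f_\alpha-g_\beta$ is nonpositive to the left of $a-k_R$ and
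nonnegative to the right.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 2.5]{Mit} asserts in passing that suitable translations
always exist. This can fail for fluxes that change sign. If $g\equiv0$ and
$f(u_1)>0>f(u_2)$ for some $u_1<u_2$, then no pair $(\alpha,\beta)$ satisfies the
crossing condition. Theorems 2.4 and 2.5 of \cite{Mit} assume that condition, so
their statements are not affected.
\end{remark}

\begin{remark}
\label{rem-ext}
Extending $f,g$ by zero does not weaken Theorem \ref{source}. Suppose first that
$\alpha^{-1}([a,b])=\beta^{-1}([a,b])$. For $\xi$ outside this interval,
\eqref{ent} follows from the weak formulation, so the extension plays no role.

If the two intervals differ, the zero extension is the one used in
\cite[Theorem 2.5]{Mit}, and existence can fail for other extensions. For example,
take $[a,b]=[0,1]$, $f(u)=g(u)=u(1-u)$ on all of $\R$, $\alpha(\xi)=\xi-2$ and
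$\beta(\xi)=\xi$. Then $f_\alpha-g_\beta=4\xi-6$, so the crossing condition holds.
For $\xi=3/2$ and $0\le u\le1$, the interface term in \eqref{ent} vanishes, while
the entropy flux is at least $3/4$ for $x>0$ and at most $-3/4$ for $x<0$. Hence
\eqref{ent} fails for $\psi=\chi(t)(1-|x|/r)^+$, where $\chi\ge0$ is a nonzero
test function and $r$ is small.
\end{remark}

\end{document}
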